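\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Rd}{{\R^n}^*}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\Hom}{\operatorname{Hom}}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\begin{document}

\title[Realizing the factor map in tiling cohomology]{Realizing the map induced on tiling cohomology by the maximal equicontinuous factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which homomorphisms are induced in degree one by the maximal equicontinuous factor map of a tiling space, for every dimension and every group of eigenvalues. In each higher degree we determine them up to a torsion free excess, and exactly when they are injective and the eigenvalues span. In particular, the kernel is restricted only by the Ruelle--Sullivan map, and the torsion of the cokernel is arbitrary. An example shows that the excess cannot always be avoided.
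\end{abstract}

\maketitle

\section{Introduction}

Two basic invariants of a repetitive tiling of $\R^n$ are the cohomology of its hull $\Omega$ and the group $E\subset\Rd$ of continuous eigenvalues of the translation action. They are linked by the map $\pi:\Omega\to\hat E$ onto the maximal equicontinuous factor, which induces homomorphisms
$$\pi^*:\Lambda^kE=H^k(\hat E)\longrightarrow H^k(\Omega).$$
Barge, Kellendonk and Schmieding \cite{BKS} proved that for $k=1$ this map is injective with torsion free cokernel. For larger $k$ they studied almost canonical projection patterns, where $\pi^*$ may have a kernel. One restriction holds in general. If $\imath:E\to\Rd$ is the inclusion, the Ruelle--Sullivan map shows that
\begin{equation}\label{RS}
\ker\pi^*\subset\ker\big(\Lambda^k\imath:\Lambda^kE\to\Lambda^k\Rd\big).
\end{equation}

Here we ask which homomorphisms $\phi:\Lambda^kE\to G$ occur as $\pi^*$. In degree one the answer is complete (Theorem~\ref{one}). Let $d$ be the codimension of the real span of $E$. The conclusion of \cite{BKS} can be strengthened: if $d>0$, the cokernel has rank greater than $d$. There is no further restriction, except that $G$ is not cyclic when $n=1$.

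For $2\le k\le n$ the conclusion of \cite{BKS} fails as completely as (\ref{RS}) allows. Every $\phi$ whose kernel satisfies (\ref{RS}) occurs with $G$ a subgroup of $H^k(\Omega)$ and $H^k(\Omega)/G$ torsion free (Theorem~\ref{pure}). This determines the possible kernels of $\pi^*$ and the possible torsion subgroups of its cokernel. If $E$ spans and $\phi$ is injective, we can have $H^k(\Omega)=G$, provided that for $k=n$ the group $G$ is not cyclic modulo torsion (Theorem~\ref{exact}). For generic $E$ the map $\Lambda^k\imath$ is injective, and then this is the complete list in each degree. One might expect to obtain $H^k(\Omega)=G$ without injectivity. This is false, for an arithmetic reason (Proposition~\ref{golden}). We treat one degree at a time, and we do not classify the possible excess groups $H^k(\Omega)/G$. All the tiling spaces we construct have finite local complexity and are uniquely ergodic.

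Earlier realization results are mostly one-dimensional. Every simple acyclic dimension group comes from a minimal Cantor system \cite{HPS}, and even from a subshift \cite{Su}. Restrictions on the eigenvalues within a strong orbit equivalence class, and some realizations, are given in \cite{Or,CDP,GHH,DFM}. For $\Z^2$, Giordano, Putnam and Skau \cite{GPS} have announced Cantor actions with prescribed $H^1$ when the Ruelle--Sullivan map has dense range. Proposition~\ref{ext} gives such actions in every dimension, as subshifts with prescribed eigenvalues. Clark and Sadun \cite{CS2} found a minimal $\Z^2$-subshift with $H^1=\Z^2$. Examples with torsion in higher degrees appear in \cite{GHK,Ma}.

Our method separates the homotopy theory from the dynamics. We first work with simplicial dynamical systems, called models, in which classes are added and killed by principal fibrations. A model determines an ordinary system with the same cohomology below degree $n$. The proof uses the binary full shift as a homotopy parameter, an idea due to Poirier and Salo \cite{PS}. That system is far from minimal and has too much cohomology in degree $n$. We repair both defects by refilling a hierarchy of supertiles, and keep the alphabet finite by a marker and coding argument in the manner of Krieger \cite{Kr}.

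The next section fixes notation. Section~\ref{models} introduces models, and Section~\ref{fusion} turns them into tiling spaces. Sections~\ref{degone} and \ref{higher} treat degree one and the higher degrees.

\section{Preliminaries}

\subsection{Tiling spaces and eigenvalues}
A \emph{tiling space} is the hull $\Omega$ of a repetitive, non-periodic tiling of $\R^n$ with finite local complexity. Cohomology is \v Cech cohomology, with integer coefficients unless stated otherwise. Put $\T=\R/\Z$. An eigenfunction with eigenvalue $\beta\in\Rd$ is a continuous $f:\Omega\to\T$ with $f(T-v)=f(T)+\beta(v)$, and its class is $\pi^*\beta$. Each invariant probability measure defines a Ruelle--Sullivan map $\tau:H^k(\Omega)\to\Lambda^k\Rd$, and $\tau\pi^*=\Lambda^k\imath$; see \cite{KP} and \cite[Section 3]{BKS}. In degree $n$ we regard $\tau$ as real valued. Its range is then dense, since a transversal has clopen subsets of arbitrarily small positive measure.

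Let $E\subset\Rd$ be a countable subgroup and $G$ a countable abelian group. A homomorphism $\phi:\Lambda^kE\to G$ \emph{occurs} if there are a tiling space $\Omega$ with eigenvalue group $E$ and an isomorphism $G\to H^k(\Omega)$ carrying $\phi$ to $\pi^*$. It \emph{occurs up to torsion free excess} if the same holds with an injection $G\to H^k(\Omega)$ whose cokernel is torsion free.

\subsection{Systems}
Put $\Gamma=\Z^n$, $\Gamma^*=\Hom(\Gamma,\Z)$ and $\square_L=[-L,L]^n\cap\Gamma$. A \emph{system} is a compact metrizable $\Gamma$-space $X$. It is \emph{strictly ergodic} if it is minimal and uniquely ergodic. We write $H^*_\Gamma(X)$ for the cohomology of the suspension $X\times_\Gamma\R^n$, and by eigenvalues of $X$ we mean those of the suspension. The suspension of a free minimal subshift is a tiling space.

If $X$ is zero-dimensional, $H^*_\Gamma(X)=H^*(\Gamma;C(X,\Z))$. This is computed by continuous equivariant maps from $X$ to the cubical cochains of $\R^n$, and $\tau$ is given by averaging. In degree $n$ it is the group of coinvariants of $C(X,\Z)$.

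If $E$ spans $\Rd$, a linear change of coordinates gives $E\supset\Gamma^*$. Then $\hat E$ is the suspension of a minimal rotation $Y_E$ of the dual group of $E/\Gamma^*$. On a zero-dimensional extension of $Y_E$, the eigenfunction of $\beta$ has a continuous real lift $t_\beta$, and $\pi^*\beta$ is the class of the integer cocycle $\beta-dt_\beta$.

A $1$-cocycle $\alpha$, or its class, is \emph{balanced} if $\alpha(x,g)-\alpha(x',g)$ is bounded. By the Gottschalk--Hedlund theorem \cite{GH}, a bounded real cocycle of a minimal action is the coboundary of a continuous function. So on a minimal system the balanced integer classes are exactly the classes of eigenfunctions.

Let $Z$ be zero-dimensional and let $h$ be a locally constant map from $Z$ onto a finite alphabet. We also write $h(z)$ for the configuration $(h(gz))_{g\in\Gamma}$. Let $S_h$ be the subshift of finite type consisting of all configurations whose $\square_1$-patterns occur in $h(Z)$. Then $Z=\varprojlim S_h$ and $H^*_\Gamma(Z)=\varinjlim H^*_\Gamma(S_h)$. Thus, if $h$ is fine enough, finitely many given locally constant functions are functions of the letter, and finitely many given identities among their translates hold on all of $S_h$.

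\subsection{Local changes}
\begin{lemma}\label{local}
Let $\omega$ be a locally constant map from a zero-dimensional system $X$ to the finitely supported cubical $i$-cocycles of $\R^n$. Form the cocycle that at $x$ is the sum of the $\omega(gx)$, translated to the sites $g$. It is a coboundary if $i<n$, or if $i=n$ and each $\omega(x)$ has sum zero.
\end{lemma}
\begin{proof}
Each of the finitely many values of $\omega$ has a finitely supported primitive. Sum their translates in the same way.
\end{proof}

If $f(gz')=f(gz)$ for all but finitely many $g$, we call $\sum_g\big(f(gz')-f(gz)\big)$ the \emph{charge} of $f$ on the pair $(z,z')$. On the pairs considered below it depends only on the class of $f$ in the coinvariants. In the next lemma, and in Proposition~\ref{lefschetz}, the coefficient ring $R$ is $\Z$ or $\Z/p$. Compare \cite{Sc} for degree one.

\begin{lemma}\label{full}
Let $X$ be zero-dimensional, and let $\iota_0,\iota_1:X\to X\times\{0,1\}^\Gamma$ be given by the two constant configurations. Then $\iota_0^*=\iota_1^*$ in degrees below $n$. In degree $n$ they agree on any class that has zero charge whenever one coordinate in $\{0,1\}^\Gamma$ is flipped.
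\end{lemma}
\begin{proof}
We have $C(X\times\{0,1\}^\Gamma,R)=\bigoplus_DC(X,R)\,w^D$, where $D$ runs over finite subsets of $\Gamma$ and $w^D=\prod_{g\in D}w_g$. The group $\Gamma$ permutes the non-empty $D$ freely. So the sum over these is an induced module, and has no cohomology below degree $n$. This proves the first claim.

In degree $n$, represent the class by $f_\emptyset+\sum f_Dw^D$ with no two $D$ translates of each other. If $D\ne\emptyset$ has least cardinality with $f_D\neq0$, the charge on $((x,0),(x,1_D))$ is $f_D(x)$. This must vanish, so only $f_\emptyset$ remains.
\end{proof}

\section{Models and their cohomology}\label{models}

\subsection{Models}
A \emph{model} is a contravariant functor $\Y$ from non-empty finite sets to systems. We extend it to countable sets by taking the inverse limit over finite subsets. A system is a constant model. Put $[p]=\{0,\dots,p\}$ and $\Y_p=\Y([p])$. The suspensions of the $\Y_p$ form a simplicial compact space, whose cohomology we denote by $H^*(\Y)$. There is a spectral sequence $H^q_\Gamma(\Y_p)\Rightarrow H^{p+q}(\Y)$. So these groups are countable, and inverse limits of models give direct limits. An invariant measure on $\Y_0$ defines $\tau$ on $H^*(\Y)$.

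If all $\Y_p$ are zero-dimensional, let $C^p(\Y;A)$ be the group of continuous $\Gamma$-invariant maps from $\Gamma^{p+1}\times\Y_p$ to a topological abelian group $A$. For discrete $A$ this complex computes $H^*(\Y;A)$.

Two maps of models are \emph{homotopic} if they are the two ends of a natural map $\{0,1\}^J\times\Y(J)\to\Y'(J)$. They are then simplicially homotopic, and agree on cohomology.

\begin{lemma}\label{cover}
Let $\Y'\to\Y$ be onto for every $J$. If the two projections $\Y'\times_\Y\Y'\to\Y'$ are homotopic over $\Y$, then $H^*(\Y)\to H^*(\Y')$ is an isomorphism.
\end{lemma}
\begin{proof}
Surjections of compact spaces satisfy cohomological descent \cite[5.3.5]{De}. So there is a spectral sequence from the cohomology of the fibre powers of $\Y'$ over $\Y$ to $H^*(\Y)$. Any two structure maps between the same fibre powers are homotopic. Hence the first page consists of constant cosimplicial groups.
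\end{proof}

For a system $B$, choose a zero-dimensional extension $C\to B$. Let $\cL(B)(J)\subset C^J$ be the set of families lying over a single point of $B$. Lemma~\ref{cover} gives $H^*(\cL(B))=H^*_\Gamma(B)$. The homotopy takes the $j$-th coordinate from the copy prescribed at $j$.

A model $\Y$ mapping onto a system $B$ is \emph{linked over $B$} if any two points of $\Y(\Gamma)$ over the same point of $B$ are the two restrictions of a point of $\Y(\Gamma\times\{0,1\})$. Clearly $\cL(B)$ is linked over $B$. By compactness the property passes to inverse limits.

\subsection{The system of a model}
Let $\Y$ be zero-dimensional. Put $Z=\Y(\Gamma)$, with $\Gamma$ acting both on the values of the functor and on the index set. A point of $\Y(\Gamma\sqcup\{*\})$ and a site $g$ give two points of $Z$: the restriction to $\Gamma$, and the restriction with $*$ put in place of $g$. We call such a pair a \emph{move}.

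\begin{prop}\label{lefschetz}
There is a natural ring homomorphism $H^*(\Y;R)\to H^*_\Gamma(Z;R)$. It is bijective in degrees below $n$. In degree $n$ it is injective, and its image consists of the classes with zero charge on all moves.
\end{prop}
\begin{proof}
Put $\cZ(J)=\Y(\Gamma\times J)$, so that $\cZ_0=Z$. The projection $\Gamma\times J\to J$ gives an equivariant map $\Y\to\cZ$. If we forget the action this is a homotopy equivalence, with homotopy induced by $(g,j)\mapsto(w_jg,j)$ for $w\in\{0,1\}^J$. Hence $C(\cZ_\bullet,R)\to C(\Y_\bullet,R)$ is a quasi-isomorphism of complexes of $\Gamma$-modules, and $H^*(\cZ;R)=H^*(\Y;R)$.

Let $a_0,a_1:J'\to J$ be two maps. The maps $(g,j)\mapsto(g,a_{w_g}(j))$, for $w\in\{0,1\}^\Gamma$, define an equivariant map $\cZ(J)\times\{0,1\}^\Gamma\to\cZ(J')$. By Lemma~\ref{full}, $a_0$ and $a_1$ act in the same way on $H^q_\Gamma$ for $q<n$. So the rows $q<n$ of the spectral sequence for $\cZ$ are constant cosimplicial groups. This gives the bijections. It also identifies $H^n(\cZ;R)$ with the equalizer of the two maps $H^n_\Gamma(Z;R)\to H^n_\Gamma(\cZ_1;R)$.

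A class with zero charge on all moves lies in the equalizer, by Lemma~\ref{full}. Conversely, a move $(z,z')$ gives two points of $\cZ_1$ that differ at one site and have faces $(z,z)$ and $(z,z')$. If $[f]$ is in the equalizer, the difference of the two pull-backs of $f$ is a coboundary. Its charge on these two points is zero, and is also, up to sign, the charge of $f$ on $(z,z')$.
\end{proof}

\subsection{Adding and killing classes}
In this subsection $\Y$ is zero-dimensional and $H^0(\Y)=\Z$. Let $Q$ be a countable abelian group with compact dual $A$. Let $b\in C^{m+1}(\Y;A)$ be a cocycle. Each $y\in\Y(J)$ gives, by restriction to tuples, an $A$-valued $(m+1)$-cocycle $b(y)$ on the full simplicial set with vertex set $\Gamma\times J$.

Consider the model of pairs $(y,u)$ with $u:(\Gamma\times J)^{m+1}\to A$ and $du=b(y)$. Make it zero-dimensional by also recording a lift of each value of $u$ to a fixed Cantor set mapping onto $A$. Call the result $\Y^b$. The lifts do not change the cohomology, by Lemma~\ref{cover}: the homotopy takes the lift on a tuple from the copy prescribed at its first vertex. On $\Y^b$ we have a tautological cochain $u$ with $du=b$. For $q\in Q$, let $\tilde b_q$ and $\tilde u_q$ denote continuous real lifts of $q\circ b$ and $q\circ u$.

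\begin{lemma}\label{twist}
Suppose that $m\ge1$ or that $Q$ is torsion free. Then $H^i(\Y^b)=H^i(\Y)$ for $i\le m$, and there is an exact sequence
$$0\to H^{m+1}(\Y)\to H^{m+1}(\Y^b)\to Q\xrightarrow{\ \partial\ }H^{m+2}(\Y)\to H^{m+2}(\Y^b).$$
Here $\partial q=[d\tilde b_q]$, and if $d\tilde b_q=0$ then $[\tilde b_q-d\tilde u_q]$ maps to $q$. If $Q$ is torsion free, the last map has torsion free cokernel. If $m\ge1$ and $\Y$ is linked over $B$, then so is $\Y^b$.
\end{lemma}
\begin{proof}
Omit the lifts. Let $K^m(J)$ be the group of $A$-valued $m$-cocycles on the full simplicial set on $J$. The corresponding groups of cochains are contractible, and $K^0=A$. So $K^m$ is the iterated classifying space $B^mA$.

If $A=\T^r\times A_0$ with $A_0$ finite, this is $K(\Z^r,m+1)\times K(A_0,m)$. Passing to limits, $H^i(K^m)=0$ for $0<i\le m$. Moreover $H^{m+1}(K^m)=Q$, with $q$ corresponding to $-[d\tilde u_q]$. For torsion free $Q$, the group $H^{m+2}(K^m)$ is $0$ if $m\ge1$ and $\Lambda^2Q$ if $m=0$.

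We use Dress's construction of the Serre spectral sequence \cite{Dr}. Let $X_{p,q}$ be the quotient by $\Gamma$ of the space of triples $(\bar g,y,u)$, where $\bar g\in\Gamma^{p+1}$, $y\in\Y_p$, and $u$ is a primitive of the pull-back of $b(y)$ to $\Gamma\times[p]\times[q]$. The diagonal of this bisimplicial space computes $H^*(\Y^b)$. Indeed, the diagonal $J\to J\times J$ and the first projection induce inverse homotopy equivalences.

For fixed $p$, coning off $b(y)$ identifies $X_{p,\bullet}$ with the product of $(\Gamma^{p+1}\times\Y_p)/\Gamma$ and $K^m(\Gamma\times[p]\times[\bullet])\simeq K^m$. The faces in $p$ act on the second factor by translations and by reindexing $\Gamma\times[p]$. Both act trivially on cohomology, because $K^m$ is connected and any two reindexings are homotopic. We obtain
$$E_2^{p,q}=H^p(\Y;H^q(K^m))\Rightarrow H^{p+q}(\Y^b),$$
and hence the exact sequence.

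The integer cochain $\tilde b_q-d\tilde u_q$ represents $q$ on the fibre and has coboundary $d\tilde b_q$. This identifies the maps. The last cokernel is an extension of a subgroup of $H^{m+2}(K^m)$ by a subgroup of $H^1(\Y;Q)$. Both groups are torsion free if $Q$ is.

Finally, let $(y,u)$ and $(y',u')$ lie over the same point of $B$. Link $y$ to $y'$ by $\zeta$, and choose a primitive $u_0$ of $b(\zeta)$. As $m\ge1$, we have $u-u_0=dv$ and $u'-u_0=dv'$ on the two disjoint vertex sets. Let $v''$ extend $v$ and $v'$. Then $u_0+dv''$ extends $u$ and $u'$, and the missing lifts can be chosen freely.
\end{proof}

\begin{lemma}\label{surgery}
{\rm(a)} Suppose that the subgroup $Q\subset H^{m+2}(\Y)$ maps to zero in the cohomology of $C^*(\Y;\R)$. Then there is a $b$ for which $\partial$ is the inclusion of $Q$.

{\rm(b)} Let $k\ge2$, and let $G\supset H^k(\Y)$ be countable. There is a $b$, with $m=k-1$, such that $H^k(\Y^b)=G$. If $k=n$, we can make $\tau$ any prescribed extension to $G$ of $\tau$ on $H^n(\Y)$.

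{\rm(c)} Let $n\ge2$ and let $\Y$ be linked over $B$. There is a zero-dimensional model $\Y'$ mapping onto $\Y$ and linked over $B$, with $H^{\le n}(\Y')=H^{\le n}(\Y)$ and $H^{n+1}(\Y')$ torsion free.
\end{lemma}
\begin{proof}
An $A$-valued cocycle is the same as a homomorphism from $Q$ to the group of $\T$-valued cocycles.

(a) The Bockstein map from $\T$-valued $(m+1)$-cocycles to $H^{m+2}(\Y)$ has $Q$ in its image. Its kernel is the image of the group of real cocycles, so it is divisible. Hence the map has a section over $Q$.

(b) Write $Q=G/H^k(\Y)=F_0/F_1$ with $F_0$ free and countable, and lift $F_0\to Q$ to $\sigma:F_0\to G$. Choose integer cocycles $c_e$ representing $\sigma(e)$, additively in $e\in F_1$. By divisibility, extend $e\mapsto c_e$ to a homomorphism from $F_0$ to the real cocycles. Reducing modulo $\Z$ gives $b$, and $\partial=0$.

Choose the lifts $\tilde u_e$ additively in $e\in F_0$. They are integer valued for $e\in F_1$. So $\sigma(e)\mapsto[c_e-d\tilde u_e]$ extends the map on $H^k(\Y)$ to a homomorphism $G\to H^k(\Y^b)$. It is bijective by Lemma~\ref{twist}. If $k=n$, adding $\lambda(e)$ times the volume class to $c_e$, for a homomorphism $\lambda:Q\to\R$, changes $\tau$ by $\lambda$.

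(c) Apply (a) to the torsion subgroup of $H^{n+1}$, with $m=n-1$. This kills that subgroup and, as $\partial$ is injective, preserves $H^{\le n}$. Repeat, and take the inverse limit.
\end{proof}

\section{From models to tiling spaces}\label{fusion}

\subsection{Short chains}
A factor map of systems $P\to B_2$ has \emph{short chains} if the following holds for every $\delta>0$ and all large $L$. Any two points of a fibre are the ends of a sequence $v_0,\dots,v_\ell$ in that fibre, with $1\le\ell\le\delta L$ and $d(gv_i,gv_{i+1})<\delta$ for $g\in\square_{2L}$. This property passes to finite products.

\begin{lemma}\label{theta}
There is a free system $\Theta$, with short chains over a point, such that $H^i(\Y\times\Theta)=H^i(\Y)$ for every model $\Y$ and $i\le n+1$.
\end{lemma}
\begin{proof}
For $v\in\Gamma\setminus\{0\}$, let $\Theta_v$ be the space of maps $x$ from $\Gamma$ to the unit sphere $S^{n+4}$ with $x(g)\perp x(g+v)$ for all $g$. The system $\Theta=\prod_v\Theta_v$ is free. It is an inverse limit of iterated bundles of spheres of dimension at least $n+3$. So its reduced cohomology vanishes in degrees up to $n+2$.

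To join $x$ to $x'$ in $\Theta_v$, colour each coset of $\Z v$ alternately black and white. Move each black coordinate to a vector orthogonal to the values of both $x$ and $x'$ at its two neighbours. Then move the white coordinates to those of $x'$, and then the black ones. Each motion follows an arc of length at most $\pi$ in the sphere orthogonal to the current neighbours. This gives chains of length independent of $L$.
\end{proof}

Until the end of the proof of Theorem~\ref{main} we fix the following data.
\begin{itemize}
\item A zero-dimensional model $\Y$, linked over $B_1$.
\item A free system $P$, with short chains over $B_2$.
\item A factor map $\pi:B\to Y_E$, where $B=B_1\times B_2$ is assumed strictly ergodic.
\end{itemize}
Put $\M=\Y\times\cL(P)$ and $Z=\M(\Gamma)$. This is a free system. Let $\varpi:Z\to B$ be the projection, and write $\pi$ also for $\pi\varpi$. Fix a translation invariant metric on $Y_E$ with diameter less than $1/2$.

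\subsection{Gluing and filling}
Let $h$ be a locally constant map on $Z$. A change of finitely many letters in a point of $S_h$ is \emph{neutral} if its effect on the letter counts is an integer combination of the effects of moves. By Proposition~\ref{lefschetz}, a function of the letter with class in $H^n(\M)$ has zero charge on neutral changes.

For each letter $a$ choose a point $\pi(a)\in\pi(h^{-1}a)$, and let $\gamma$ exceed the diameters of all these sets. We say that $x\in S_h$ \emph{follows $z$ up to $t$} if $d(\pi(x_g),g\pi(z))<t$ for all $g$.

\begin{lemma}\label{glue}
Given $h$ and $\epsilon>0$, for every large $L$ there is $\delta>0$ with the following property. If $d(\varpi z,\varpi z')<\delta$, a neutral change of $h(z)$ inside $\square_L$ gives a point $x\in S_h$ that agrees with $h(z')$ on $\square_{(1-\epsilon)L}$ and follows $z$ up to $2\gamma$.
\end{lemma}
\begin{proof}
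First let $\varpi z=\varpi z'$. Let $q:C\to P$ be the extension defining $\cL(P)$. Then $Z$ is the subset of $W=\Y(\Gamma)\times C^\Gamma$ on which $q(c_g)$ is independent of $g$. Extend $h$ to a locally constant map on $W$. It depends only on the sites in some $\square_s$.

Write $z=(y,c)$ and $z'=(y',c')$. Since $\Y$ is linked, finitely many moves turn $y$ into a point $y''$ that agrees with $y'$ on $\square_{L-s}$ and with $y$ elsewhere. Take a short chain $v_0,\dots,v_\ell$ from $q(c_0)$ to $q(c'_0)$, with a small parameter $\delta'$. Put
$$i(g)=\min\{\ell,\operatorname{dist}(g,\Gamma\setminus\square_{L-s})\}.$$
Choose $c''_g\in q^{-1}(v_{i(g)})$, equal to $c_g$ when $i(g)=0$ and to $c'_g$ when $i(g)=\ell$. Let $x=h(y'',c'')$.

In any translate of $(y'',c'')$, the $C$-coordinates near the origin have nearly equal images in $P$. By compactness, all these translates are as close as we please to $Z$ when $\delta'$ is small. So $x\in S_h$, and $x$ follows $z$ up to $\gamma$. It has the required letters if $2s+\delta'L\le\epsilon L$.

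We can pass from $c$ to $c''$ by raising $i$ by one at one site at a time, keeping it $1$-Lipschitz. Each such step, translated to the origin, is close to a move. The effect of a one-site change on the letter counts is locally constant, so the step has the effect of a move. Thus the change is neutral.

For fixed $L$, the same replacement works for all pairs near $(z,z')$, with $2\gamma$ in place of $\gamma$. Compactness now gives $\delta$.
\end{proof}

We add a layer of scratch letters $w\in\Sigma=\{0,1,2\}^\Gamma$. Suppose we are given $h$, a number $D$, a vector valued function $\Phi$ of $\square_s$-patterns, and finitely many $\square_s$-patterns of $h(Z)\times\Sigma$, called \emph{hosts}.

\begin{lemma}\label{fill}
There is $\kappa>0$ such that for every $\epsilon>0$ there is a vector $\bar v$ with the following property. Let $z\in Z$, and let $V\subset\Gamma$ be a finite set whose boundary is sufficiently small relative to $|V|$. Then there is $(x,w)\in S_h\times\Sigma$ such that:
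\begin{enumerate}
\item $x$ comes from $h(z)$ by a neutral change inside $V$, and follows $z$ up to $3\gamma$;
\item $V$ contains at least $\kappa|V|$ designated copies of each host, the designated copies are more than $10D$ apart, and $w=0$ outside them;
\item the average of $\Phi$ over $V$ is within $\epsilon$ of $\bar v$.
\end{enumerate}
\end{lemma}
\begin{proof}
Apply Lemma~\ref{glue} at one fixed scale. As $B$ is minimal, each host can be inserted into any $h(z)$ within a bounded distance of any site. So there is $\kappa>0$ such that, for all large $L$, we can insert $2\kappa(2L+3)^n$ well separated copies of each host inside $\square_{L/2}$.

Now take $\epsilon'$ small and $L$ large, with $\delta$ as in Lemma~\ref{glue}. Let $\nu$ be the invariant measure on $B$. Partition $B$ into finitely many sets $B_a$ with null boundary, diameter less than $\delta$, and $\pi$-image of diameter less than $\gamma$. Choose $z_a$ over $B_a$ and insert hosts into $h(z_a)$ as above. Let $\Pi_a$ be the resulting pattern on $\square_{(1-\epsilon')L}$, and let $v_a$ be the average of $\Phi$ on it. Put $\bar v=\sum\nu(B_a)v_a$. Whenever $\varpi(gz)\in B_a$, a neutral change inside $g+\square_L$ produces $\Pi_a$ at $g$.

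Fill all but a small proportion of $V$ with disjoint cubes of a fixed size much larger than $L$. In each cube, choose a coset of $(2L+3)\Gamma$, and make this change at all its sites farther than $2L$ from the boundary of the cube. The changes do not interfere, and (1) and (2) hold.

By unique ergodicity of $B$, the mean over all cosets of the resulting average of $\Phi$ on a cube is $\bar v+O(\epsilon')$. Choose the cosets independently at random. Since there are many cubes, Chebyshev's inequality shows that some choice gives (3).
\end{proof}

Taking for $\Phi$ a function with class in $H^n(\M)$, we see that its averages over such sets $V$ converge uniformly on $Z$ to a constant. In particular $\tau$ on $H^n(\M)$ does not depend on the measure.

\subsection{The realization theorem}
\begin{theorem}\label{main}
Suppose that $H^{n+1}(\M)$ is torsion free, that $\tau(H^n(\M))$ is dense in $\R$, and that the only classes in $H^1(\M)$ that are balanced on $Z$ are those in $\pi^*E$. Then there are a free strictly ergodic subshift $X\subset\{0,1,2\}^\Gamma$ with eigenvalue group $E$, and a ring isomorphism $\rho:H^*_\Gamma(X)\to H^{\le n}(\M)$ compatible with $\pi^*$ and $\tau$.
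\end{theorem}

\begin{proof}
Put $\cR=H^{\le n}(\M)$ and $\tilde Z=Z\times\Sigma$. This is the system of the model $\M(J)\times\{0,1,2\}^J$, which has the same cohomology as $\M$ by Lemma~\ref{cover}. So $\cR\subset H^*_\Gamma(Z)\subset H^*_\Gamma(\tilde Z)$.

\smallskip\noindent{\bf Step 1: the inductive data.}
At stage $j$ we have a clopen set $U_j\subset Z$ meeting every orbit and a locally constant map $d_j$ on it. Let $f_j(z,w)$ be $(d_j(z),w_0)$ for $z\in U_j$, and a blank otherwise. The non-blank sites of a configuration are its \emph{markers}. We also have:
\begin{itemize}
\item the subshift of finite type $S_j$ defined by the $\square_{r_j}$-patterns of $f_j(\tilde Z)$, where $r_j\ge1$ is so large that each of these patterns contains a marker;
\item a finitely generated graded subgroup $\cC_j\subset H^*_\Gamma(S_j)$;
\item a locally constant map $\eta_j:S_j\to Y_E$ with $d(\eta_jf_j,\pi)<2^{-j}$.
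\end{itemize}
We start with $U_1=Z$ and $S_1=\Sigma$.

Given stage $j$, we will construct $f_{j+1}$, with markers more than $j$ apart, and $\eta_{j+1}$. For every large $r_{j+1}$ we will obtain an injective block map $\psi_j:S_{j+1}\to S_j$ with these properties.
\begin{enumerate}
\item[(i)] Every point of $\psi_j(S_{j+1})$ contains every $\square_{r_j}$-pattern of $S_j$. The vector of their frequencies in large cubes is within $1/j$ of a fixed vector, in the $\ell^1$-norm.
\item[(ii)] $f_{j+1}^*\psi_j^*\cC_j\subset\cR$. If $c\in\cC_j$ and $f_j^*c\in\cR$, then $f_{j+1}^*\psi_j^*c=f_j^*c$.
\item[(iii)] If $c\in\cC_j$ and $f_j^*c=0$, then $\psi_j^*c=0$.
\item[(iv)] The $j$-th element of $\cR$, in a fixed enumeration, is in the image of $f_{j+1}^*$.
\item[(v)] $d(\eta_j\psi_j,\eta_{j+1})<2^{-j}$.
\end{enumerate}

\smallskip\noindent{\bf Step 2: preparation.}
By Proposition~\ref{lefschetz}, taking charges embeds $H^n_\Gamma(\tilde Z)/\cR^n$ in a product of copies of $\Z$. Since $H^{n+1}(\M)$ is torsion free, $H^n(\M;\Z/p)=\cR^n/p\cR^n$. The same proposition, applied modulo $p$, then shows that an element of the quotient whose charges are all divisible by $p$ is itself divisible by $p$.

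The rational span of the image of $f_j^*\cC_j^n$ meets this quotient in a free group of finite rank. Let $c_1,\dots,c_m\in C(\tilde Z,\Z)$ represent a basis. Their charge vectors span $(\Z/p)^m$ for every prime $p$, so they generate $\Z^m$. Choose finitely many moves whose charge vectors generate $\Z^m$ as a monoid.

Choose $h$ on $Z$ so fine that $\gamma<2^{-j-4}$ and the following hold.
\begin{itemize}
\item The map $f_j$ induces a one-block map $\lambda:S_h\times\Sigma\to S_j$, and $d(\eta_j\lambda(x,w),\pi(x_0))<2^{-j}$.
\item Each $c_i$ depends only on $x_0$ and finitely many $w_g$.
\item For $c\in\cC_j$ we have, on $S_h\times\Sigma$,
\begin{equation}\label{decomp}
\lambda^*c=\tilde c+\sum n_i[c_i],
\end{equation}
where $\tilde c$ comes from $S_h$ and $h^*\tilde c\in\cR$. All $n_i$ vanish if $f_j^*c\in\cR$, and $\lambda^*c=0$ if $f_j^*c=0$.
\item The $j$-th element of $\cR$ is also of the form $h^*\tilde c$. All these classes $\tilde c$ are represented by cocycles whose values are functions of one letter.
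\end{itemize}
This is possible because the groups involved are finitely generated.

Take a large $s$. As hosts, take a preimage of each $\square_{r_j}$-pattern of $S_j$, and the initial pattern of each chosen move. For large $s$ the move can be performed well inside its host, and it changes the sums of the $c_i$ by its charge vector. Let $\Phi$ list the $c_i$ and the indicators of the $\square_{r_j}$-patterns. Put $D=100n(r_j+s)$.

Lemma~\ref{fill} gives $\kappa$. Take $\epsilon$ very small compared with $\kappa$ and $1/j$, and obtain $\bar v$. Implied constants below do not depend on $\epsilon$. By density, there are $e_i\in C(Z,\Z)$ with classes in $\cR^n$ such that $\tau(e_i)$ is within $\epsilon$ of the $c_i$-coordinate of $\bar v$.

\smallskip\noindent{\bf Step 3: the supertiles.}
Let $N$ be very large. Choose a clopen $U_{j+1}\subset U_j$ whose visits, along each orbit, form a maximal $N$-separated subset of the visits to $U_j$. As $Z$ is free, this can be done greedily over a fine clopen partition of $U_j$. These visits are the \emph{centres}. They divide $\Gamma$ into Voronoi cells, with ties broken in a translation invariant way.

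Each cell $V$ is essentially a convex polytope lying between balls of radii $N/3$ and $2N$. Let $V^\circ$ consist of its sites farther than $10D$ from both the centre and the complement of $V$. Split $V^\circ=V_1\sqcup V_2$, where $V_2$ is a cube of volume about $\epsilon N^n$ in a fixed position relative to the centre.

For $z\in U_{j+1}$ with central cell $V$, let $d_{j+1}(z)$ record:
\begin{itemize}
\item the set $V$ and the restriction of $h(z)$ to $V\setminus V^\circ$;
\item the number of occurrences in $V$ of each letter of $h(z)$;
\item the integers $\sum_{g\in V}e_i(gz)$.
\end{itemize}
For given $V$ there are $\exp(o(N^n))$ possible records. To each non-blank letter of $f_{j+1}$ we now assign a pattern $(x,w)$ on its cell, in four operations.

(a) Fix a point $z^*$ with the given record, and apply Lemma~\ref{fill} to $z^*$ and $V_1$.

(b) Set $w=1$ at the centre and $w=2$ at the other sites within distance $D$ of it.

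(c) The configuration $\lambda(x,w)$ has at least $|V_2|(5r_j)^{-n}$ markers in $V_2$. For large $N$ this is enough to encode the letter of $f_{j+1}$, given $V$, by a binary word. Write this word in $w$ at those markers, in lexicographic order.

(d) At this point $\sum_Vc_i$ and $\sum_Ve_i(gz^*)$ differ by $O(\epsilon)|V|$. Make them equal for all $i$ by performing $O(\epsilon)|V|$ of the chosen moves at their hosts. There are enough hosts because $\epsilon$ is small compared with $\kappa$.

On $V\setminus V^\circ$ the pattern $x$ agrees with $h(z)$, and $w=0$ near the boundary of $V$. So the patterns fit together, and define a block map
$$\Psi:f_{j+1}(\tilde Z)\to S_h\times\Sigma.$$
Put $\psi_j=\lambda\Psi$, and let $\eta_{j+1}$ be $\pi(x_0)$, where $x$ is the first component of $\Psi$.

\smallskip\noindent{\bf Step 4: verification.}
The centres can be read from the image under $\psi_j$. They are the markers whose scratch letter is not $2$ while all other markers within distance $D$ have scratch letter $2$. Indeed, let $g$ be any other marker whose scratch letter is not $2$. It lies outside the balls written in (b). Its $D$-ball meets at most one host or one such ball, and elsewhere $w\ne2$. So this $D$-ball contains another marker with scratch letter $0$ or $1$.

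Knowing the centres, we know the cells and can read the words written in (c). Thus $\psi_j$ has a block inverse.

Property (i) holds cell by cell, since (b), (c) and (d) change the frequencies by $O(\epsilon)$ and leave the first family of hosts intact.

In each cell, $x$ is obtained from $h(z)$ by a change that preserves the letter counts, followed by a neutral change. So Lemma~\ref{local} gives $(\Psi f_{j+1})^*\tilde c=h^*\tilde c$ for the classes $\tilde c$ of Step 2. By (d) and the same lemma, $(\Psi f_{j+1})^*[c_i]=[e_i]$. With (\ref{decomp}), this proves (ii), (iii) and (iv).

The pattern in (a) follows $z^*$ up to $3\gamma$. The moves in (d) preserve the point of $B$, so they add at most $2\gamma$. Also $d(\pi z,\pi z^*)<\gamma$, because $z$ and $z^*$ have the same central letter. Hence $d(\eta_{j+1}f_{j+1},\pi)<6\gamma<2^{-j-1}$. Property (v) holds by the choice of $h$.

The construction is local. So for large $r_{j+1}$, the map $\Psi$ extends to $S_{j+1}$ with the same properties.

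\smallskip\noindent{\bf Step 5: the limit.}
We use the remaining freedom in $\cC_j$ and $r_j$. Let $\cC_{j+1}$ contain $\psi_j^*\cC_j$ and a class as in (iv), and arrange by diagonal enumeration that the $\cC_j$ exhaust $\varinjlim H^*_\Gamma(S_j)$. Take $r_j$ so large that:
\begin{itemize}
\item a $\square_{r_j}$-pattern determines the $\square_j$-pattern of the image in $S_1$;
\item $d(\eta_j(ex),e\eta_j(x))<2^{1-j}$ on $S_j$ for the standard generators $e$ of $\Gamma$;
\item for the first $j$ integer $1-$cocycles $\alpha$ on each earlier $S_i$, if $\alpha$ is unbalanced on $f_j(\tilde Z)$, then two $\square_{r_j}$-patterns exhibit a difference $|\alpha(x,g)-\alpha(x',g)|>j$.
\end{itemize}

Let $X=\varprojlim S_j$. It embeds in $S_1$, since the $\psi_j$ are injective. It is strictly ergodic by (i). It is free because the markers of stage $j+1$ are more than $j$ apart.

For $c\in\cC_j$, the images under $f_i^*$ of its pull-backs to $S_i$ are equal for all $i>j$, by (ii). This defines a ring homomorphism $\rho:H^*_\Gamma(X)\to\cR$. It is injective by (iii) and surjective by (iv). It respects $\tau$, because the images under $f_i$ of an invariant measure on $\tilde Z$ converge, in each $S_j$, to the invariant measure of $X$.

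By (v), the $\eta_j$ converge uniformly to a factor map $X\to Y_E$. For $\beta\in E$ and large $j$, let $t$ be a real lift of $\beta\circ\eta_j$. Rounding $\beta-dt$ on the generators of $\Gamma$ gives an integer cocycle on $S_j$. Their classes are compatible with the $\psi_j$, and pull back to $\pi^*\beta$ on both $X$ and $\tilde Z$. So $\rho$ respects $\pi^*$.

Finally, if $\rho(a)$ is unbalanced on $Z$, then $a$ is unbalanced on $X$, by (i) and the last condition on $r_j$. Hence the class of any eigenfunction of $X$ lies in $\pi^*E$, and there are no eigenvalues outside $E$.
\end{proof}

\begin{cor}\label{linked}
Let $n\ge2$, and let $B$ be a strictly ergodic system with factor $Y_E$. Let $\Y$ be a zero-dimensional model linked over $B$, with $H^0(\Y)=\Z$, whose only balanced classes are those in $\pi^*E$. Then a free strictly ergodic subshift with eigenvalue group $E$ has the same cohomology and the same $\pi^*$ as $\Y$ in degrees below $n$. If $\tau(H^n(\Y))$ is dense, we can include degree $n$, together with $\tau$.
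\end{cor}
\begin{proof}
If $\tau(H^n(\Y))$ is not dense, add a class with irrational $\tau$ by Lemma~\ref{surgery}(b). Then apply Lemma~\ref{surgery}(c), and Theorem~\ref{main} with $P=\Theta$ and $B_2$ a point.
\end{proof}

\section{The factor map in degree one}\label{degone}

\subsection{Spanning groups of eigenvalues}
\begin{prop}\label{ext}
Let $E\supset\Gamma^*$, and let $G\supset E$ be countable with $G/E$ torsion free. Let $\sigma:G\to\Rd$ extend $\imath$ and have non-discrete image. Then there is a free strictly ergodic subshift with eigenvalue group $E$ and cohomology ring $\Lambda^{\le n}G$, such that $\pi^*$ is induced by $E\subset G$ and $\tau=\Lambda\sigma$.
\end{prop}
\begin{proof}
Let $Y_G$ be the dual of $G/\Gamma^*$, with $\Gamma$ acting by the rotation that $\sigma$ defines. Its suspension is $\hat G$. The fibres of $Y_G\to Y_E$ are cosets of the connected group $\hat Q$, where $Q=G/E$. A basis of $Q\otimes\Q$ identifies $\Hom(Q,\R)$ with $\R^r$, where $r\le\infty$. Reduction modulo $\Z$ gives a continuous homomorphism $\exp:\R^r\to\hat Q$.

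Let $\mathcal H$ be the set of maps $\xi:\Gamma\to\R^r$ with $\xi(0)=0$ whose coordinates satisfy $|\xi_i(g)-\xi_i(g')|\le|g-g'|^{1/2}$. It is compact and convex. Let $\Gamma$ act on $P'=Y_G\times\mathcal H$ by
$$g(y,\xi)=\big(gy+\exp\xi(g),\ \xi(g+\cdot)-\xi(g)\big).$$
The inclusion of $Y_G\times\{0\}$ is equivariant and a homotopy equivalence, so $H^*_\Gamma(P')=\Lambda G$.

The map $P'\to Y_E$ has short chains. Indeed, we can move $y$ within its coset in a number of small steps independent of $L$, and then move $\xi$ along a segment in $O(\sqrt L)$ steps.

Take $\Y$ to be a point and $P=P'\times\Theta$. Then $H^i(\M)=\Lambda^iG$ for $i\le n+1$, and these groups are torsion free. A measure supported on $\xi=0$ shows that $\tau=\Lambda\sigma$. If $\tau(\Lambda^nG)$ were cyclic, Cramer's rule would put $\sigma(G)$ in a lattice. So it is dense.

The class of $a\in G$ is represented by $\sigma(a)(g)+\xi(g)(a)$, up to the coboundary of a continuous real function. This is balanced only if $a\in E$. Now apply Theorem~\ref{main}.
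\end{proof}

\subsection{Removing eigenvalues}
The next lemma uses a shape deformation in the sense of \cite{CS1}.

\begin{lemma}\label{deform}
Let $X$ be a free strictly ergodic subshift with eigenvalue group $E'$ and $H^1_\Gamma(X)\neq\pi^*E'$. Let $W\subset\Rd$ be a subspace. Then the suspension of $X$ is homeomorphic to a uniquely ergodic tiling space with eigenvalue group $E'\cap W$, by a map preserving the eigenfunctions with eigenvalues in $W$.
\end{lemma}
\begin{proof}
Subtracting its mean from an unbalanced integer cocycle gives a locally constant, unbounded real cocycle $\chi$ of mean zero. Let $v\in\R^n$ be small and annihilated by $W$. In the cubical tiling given by $x\in X$, move each vertex $g$ to $g+\chi(x,g)v$. Extend piecewise affinely over the standard triangulation, and keep the labels. This gives a uniquely ergodic tiling space homeomorphic to the suspension.

A functional $\beta$ is an eigenvalue of it exactly when, for some continuous $t:X\to\R$, the cocycle
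$$\alpha=\beta+\beta(v)\chi-dt$$
is integer valued. For $\beta\in W$ this is the same condition as for $X$, with the same eigenfunction.

In general it implies that $\beta=\tau(\alpha)$ and that $\alpha-\tau(\alpha)-\tau(\alpha)(v)\chi$ is bounded. For each integer cocycle $\alpha$, at most one real number $\lambda_\alpha$ makes $\alpha-\tau(\alpha)-\lambda_\alpha\chi$ bounded. Choose $v$ outside the countably many hyperplanes $\tau(\alpha)(v)=\lambda_\alpha$ with $\tau(\alpha)\notin W$. Then every eigenvalue lies in $W$.
\end{proof}

\subsection{The classification}
\begin{theorem}\label{one}
Let $E\subset\Rd$ be a countable subgroup whose real span $W$ has codimension $d$. A homomorphism $\phi:E\to G$ occurs if and only if:
\begin{enumerate}
\item $\phi$ is injective and its cokernel is torsion free;
\item if $d>0$, the cokernel has rank greater than $d$;
\item if $n=1$, the group $G$ is not cyclic.
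\end{enumerate}
\end{theorem}
\begin{proof}
The necessity of (1) is the theorem of \cite{BKS}. That of (3) follows from the density of the range of $\tau$.

For (2), recall that $H^1(\Omega)\otimes\R$ is computed by strongly pattern equivariant forms \cite{KP}. Let $\mathcal B$ be the subspace of classes of forms whose primitive is linear up to a bounded function. It contains $E\otimes\R$ and the classes of the constant forms. Since $\tau(\mathcal B)=\Rd$ and $\tau(E\otimes\R)=W$, we have $\dim\mathcal B/(E\otimes\R)\ge d$.

If the cokernel has rank at most $d$, then $\mathcal B$ is the whole space. By the Gottschalk--Hedlund theorem, every map $\Omega\to\T$ is then homotopic to an eigenfunction. So the cokernel is zero, which forces $d=0$.

Conversely, assume (1)--(3) and regard $E$ as a subgroup of $G$. First let $d=0$. Extend $\imath$ to an injection $\sigma:G\to\Rd$. If its image is not discrete, apply Proposition~\ref{ext}. Otherwise $G=E$ is a lattice and $n\ge2$, and we apply Corollary~\ref{linked} with $B$ a point.

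Now let $d>0$. Choose $a_1,\dots,a_d\in G$ independent modulo $E$. Let $E'$ consist of the elements of $G$ with a non-zero multiple in $E+\sum\Z a_i$. Embed $E'$ in $\Rd$ by sending the $a_i$ to a basis of a complement of $W$. Then $E'$ spans, $E'\cap W=E$, and $G/E'$ is torsion free and non-zero. Realize $E'\subset G$ by Proposition~\ref{ext}, and apply Lemma~\ref{deform}.
\end{proof}

\section{The factor map in higher degrees}\label{higher}

Throughout this section $2\le k\le n$.

\subsection{The kernel and the torsion of the cokernel}
\begin{theorem}\label{pure}
Let $E\subset\Rd$ be any countable subgroup. A homomorphism $\phi:\Lambda^kE\to G$ occurs up to torsion free excess if and only if $\ker\phi\subset\ker\Lambda^k\imath$.
\end{theorem}
\begin{proof}
Necessity is (\ref{RS}). For sufficiency, let $W$ be the span of $E$. Put $E'=E\oplus\Z^d$, where $\Z^d$ is a lattice in a complement of $W$, and put $H=E'\oplus\Z$. Proposition~\ref{ext} gives a strictly ergodic subshift $X_1$ with eigenvalue group $E'$ and cohomology $\Lambda^{\le n}H$. Note that $\Lambda^kE$ is a direct summand of $\Lambda^kH$.

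Let $I=\ker\phi$. In the complex of continuous real cochains, $\pi^*\beta$ is cohomologous to the constant $\beta$. So $\pi^*\omega$ is cohomologous to $\Lambda^k\imath(\omega)$, which vanishes for $\omega\in I$. Apply Lemma~\ref{surgery}(a) to the constant model $X_1$, with $Q=I$ and $m=k-2$, and put $\Y=X_1^b$.

By Lemma~\ref{twist}, $H^1(\Y)=H$. Moreover $H^k(\Y)$ contains $\Lambda^kH/I$ with torsion free quotient. Hence it contains $\im\phi=\Lambda^kE/I$ with torsion free quotient.

If $k\ge3$, then $\Y$ is linked over $X_1$. If $k=2$, it is linked over the skew product $X_1\times_b\hat I$, which we make strictly ergodic as follows. Choose an injection $\sigma:I\to\Rd$, and replace $q\circ b$ by $q\circ b+t\sigma(q)$, where $t\in\R$. This does not change $\partial$. For each $q\ne0$, the new cocycle is a measurable coboundary for only countably many $t$, because $X_1$ has only countably many measurable eigenvalues. For all other $t$, the product of the measure on $X_1$ with Haar measure is ergodic. By Furstenberg's argument \cite{Fu} it is then the only invariant measure, and it has full support.

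Let $G'$ be the push-out of $G$ and $H^k(\Y)$ over $\im\phi$. Both groups embed in $G'$, and $G'/G\cong H^k(\Y)/\im\phi$ is torsion free. By Lemma~\ref{surgery}(b), pass to a model whose $k$-th cohomology is $G'$.

Its first cohomology is still $H$, and its balanced classes are those of $X_1$. The range of $\tau$ in degree $n$ is dense, since this is true for $X_1$. Corollary~\ref{linked} gives a subshift with eigenvalue group $E'$, with $H^1=H$ and with $H^k=G'$. Lemma~\ref{deform} reduces the eigenvalue group to $E$.
\end{proof}

\begin{cor}
For every subgroup $I\subset\ker\Lambda^k\imath$ and every countable abelian torsion group $T$, there is a tiling space with eigenvalue group $E$ such that, in degree $k$, the kernel of $\pi^*$ is $I$ and the torsion subgroup of $\coker\pi^*$ is $T$.
\end{cor}
\begin{proof}
Take $G=(\Lambda^kE/I)\oplus T$.
\end{proof}

\subsection{Injective homomorphisms}
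\begin{theorem}\label{exact}
Suppose that $E$ spans $\Rd$ and that $\phi:\Lambda^kE\to G$ is injective. If $k<n$, then $\phi$ occurs. If $k=n$, then $\phi$ occurs if and only if $G$ is not cyclic modulo torsion. In that case $\tau$ can be any homomorphism $G\to\R$ with dense image such that $\tau\phi=\Lambda^n\imath$.
\end{theorem}
\begin{proof}
The condition for $k=n$ is necessary because $\tau$ has dense range. If it holds, a suitable $\tau$ exists. Indeed, if $\Lambda^n\imath$ has dense image, any extension will do. Otherwise $E$ is a lattice and $\Lambda^nE=\Z$, and we take an extension that is injective modulo torsion.

The model $\cL(Y_E)$ has cohomology $\Lambda E$. By Lemma~\ref{surgery}(b), enlarge its $k$-th cohomology to $G$, with the prescribed $\tau$ if $k=n$. The first cohomology remains $E$, and the model remains linked over $Y_E$. Apply Corollary~\ref{linked}.
\end{proof}

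Suppose that $E$ is generated by finitely many vectors, at least $n$ in number, with algebraically independent coordinates. Then every $\Lambda^k\imath$ with $k\le n$ is injective. So Theorems~\ref{one} and \ref{exact} list all the homomorphisms that occur.

The case $E=\Gamma^*$, $k=n$ is also worth stating. For $n\ge2$, let $G$ be a countable abelian group, $\tau:G\to\R$ a homomorphism with dense image, and $u\in G$ an element with $\tau(u)=1$. Then $(G,\tau,u)$ is the group of coinvariants of a free strictly ergodic $\Z^n$-subshift, with its trace and unit.

\subsection{An example where the excess is needed}
Let $n=2$, let $\varphi$ be the golden mean, and put $M=\Z[\varphi]$ and $E=M^2$. The determinant $\phi=\Lambda^2\imath:\Lambda^2E\to M$ is onto, has dense image, and satisfies (\ref{RS}).

\begin{prop}\label{golden}
This homomorphism does not occur.
\end{prop}
\begin{proof}
Suppose it does. The eigenvalues in $\Z^2$ present $\Omega$ as the suspension of a zero-dimensional system $X$, with generators $T_1,T_2$. Fix an invariant measure. Since $\tau\pi^*=\phi$, integration is an isomorphism from the coinvariants onto $M$.

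Put $\partial_if=f\circ T_i-f$. Let $s$ and $t$ be real lifts of eigenfunctions with eigenvalues $(\varphi,0)$ and $(0,\varphi)$. Then
$$a=\varphi-\partial_1s,\qquad\partial_2s,\qquad\partial_1t,\qquad\varphi-\partial_2t$$
are integer valued.

If $f\in C(X,\Z)$ has mean zero, then $f=\partial_1f_1+\partial_2f_2$ with $f_i\in C(X,\Z)$. Hence
$$\int fs=-\int(f_1\circ T_1)\,\partial_1s-\int(f_2\circ T_2)\,\partial_2s\ \in M,$$
because $M$ is a ring containing $\varphi$. Likewise $\int ft\in M$.

Taking $f=\partial_2s\circ T_2^{-1}$ gives $\int s\,\partial_2t=-\int ft\in M$. Taking $f=\partial_1s-\partial_2t$ then gives $\int s\,\partial_1s\in M$. But $\int a=\varphi$, so
$$\int s\,\partial_1s=-\frac12\int(\varphi-a)^2=\frac{\varphi^2-\varphi}{2}-\int\binom a2=\frac12-\int\binom a2 .$$
The last integral lies in $M$. Therefore $\frac12\in\Z[\varphi]$, which is false.
\end{proof}

So injectivity cannot be dropped from Theorem~\ref{exact}, and the excess cannot be dropped from Theorem~\ref{pure}, even when $E$ is finitely generated and dense.

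\end{document}
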